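\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{\bf A short proof of the removable tree theorem for $k$-connected and $k$-edge-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Confirming a conjecture of Hasunuma, Clay and Jord\'an showed that from a $k$-connected (resp.\ $k$-edge-connected) graph of minimum degree at least $k+m-1$ one can delete the edges of a copy of any given $m$-vertex tree without losing $k$-connectivity (resp.\ $k$-edge-connectivity). We give a short self-contained proof of this theorem and of their strengthening with forbidden vertices. The tree is embedded by the usual greedy procedure in a chain of highly connected vertex sets, and a single count shows that its edges can be deleted.
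\end{abstract}

\section{Introduction}

All graphs in this note are finite and simple, and $k$ and $m$ are positive integers. We write $d_G(v)$ for the degree of a vertex $v$ and $\delta(G)$ for the minimum degree of $G$. A subgraph $H$ of a $k$-(edge-)connected graph $G$ is {\it removable} if $G-E(H)$ is again $k$-(edge-)connected. Tian and Meng \cite{TM} survey the results on such subgraphs.

Hasunuma \cite{Has} proposed the following statement and proved it for $k\le 2$. Liu, Liu, and Hong \cite{LLH} and Yang and Tian \cite{YT} obtained it for $k=3$, and Clay and Jord\'an for every $k$.

\begin{theorem}\cite[Theorem 1.1]{CJ}\label{thm:tree}
Every $k$-(edge-)connected graph $G$ with $\delta(G)\ge k+m-1$ contains a removable copy of every tree on $m$ vertices.
\end{theorem}

This is the case $X=Q=\emptyset$ of their next result, in which the tree has to avoid a given set of vertices. By a {\it clique} we mean a possibly empty set of pairwise adjacent vertices.

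\begin{theorem}\cite[Theorem 1.3]{CJ}\label{thm:avoid}
Let $G=(V,E)$ be $k$-(edge-)connected and let $Q\subseteq X\subsetneq V$, where $Q$ is a clique of size $q\le k$. If every vertex of $V-X$ has degree at least $k+m-1+|X|-q$, then every tree $T$ on $m$ vertices has a copy in $G-X$ that is removable in $G$.
\end{theorem}

Clay and Jord\'an take a maximum adjacency ordering of $G$ and set aside a sparse spanning subgraph, which is $k$-(edge-)connected by a theorem from \cite{FIN,NI}. They embed $T$ in the remaining edges by a rule that always takes the rightmost available left neighbour. An inductive inequality, which records the used and the forbidden vertices to the left of each embedded vertex, shows that the rule never fails. Liu and Ning \cite{LN} later extended Theorem \ref{thm:tree} to forests. In the $k$-connected case they use Theorem \ref{thm:tree} as a lemma. In the $k$-edge-connected case their proof is independent of it: a Gomory--Hu tree yields one dense, highly edge-connected set, and the recently proved Erd\H{o}s--S\'os theorem places the forest inside this set.

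We give a simpler proof of Theorem \ref{thm:avoid}, which treats both kinds of connectivity at once and quotes no other result. The point is that the edges of the tree need not all lie in the same highly connected set. It suffices that the $i$th edge lies in a set that cannot be separated by fewer than $k+i$ vertices and edges. We find a chain of such sets in which each unit of connectivity given up buys one unit of minimum degree. This is exactly the rate that the textbook greedy embedding of a tree requires. No sparse subgraph or selection rule is needed, and the vertices of $X-Q$ can be deleted at the outset.

The idea of using a maximum adjacency ordering that starts with $Q$ comes from \cite{CJ}, and the connectivity of the sets in our chain is a known property of these orderings. Our contribution is the way the tree is embedded along the chain and shown to be removable. We construct the chain in Section \ref{sec:MA} and prove Theorem \ref{thm:avoid} in Section \ref{sec:trees}. Section \ref{sec:conc} contains two remarks.

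\section{Maximum adjacency orderings}\label{sec:MA}

Let $G=(V,E)$ be a graph whose vertices are ordered from left to right. Let $d^-(v)$ be the number of neighbours of $v$ to its left, and let $d(v,I)$ be the number of its neighbours in a set $I$. The ordering is a {\it maximum adjacency (MA) ordering} if, whenever $u$ precedes $v$,
\begin{equation}\label{eq:MA}
v \text{ has at most } d^-(u) \text{ neighbours to the left of } u.
\end{equation}
We obtain one by repeatedly appending a vertex with the most neighbours among the vertices already listed. This process may begin by listing any given clique.

A {\it cut} is a partition $(L,S,R)$ of $V$ in which the two {\it sides} $L$ and $R$ are non-empty, while $S$ may be empty. An edge {\it crosses} the cut if it joins $L$ to $R$. The {\it size} of the cut is $|S|$ plus the number of crossing edges. The cut {\it splits} a vertex set if the set meets both sides.

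Part (b) of the next lemma is not new. It goes back to the work of Nagamochi and Ibaraki \cite{NI} and Frank, Ibaraki, and Nagamochi \cite{FIN}; see Henzinger \cite{Hen}, Nagamochi \cite{Nag}, and the account in \cite{PS}. We prove it by the argument of Stoer and Wagner \cite{SW}, adapted to cuts that contain vertices.

\begin{lemma}\label{lem:chain}
Let $G=(V,E)$ be a graph and let $Q\subsetneq V$ be a clique of size $q$. There are non-empty vertex sets $A_1\supseteq A_2\supseteq\cdots$ such that, for every $j\ge 1$,\\
(a) each vertex of $A_j$ has fewer than $j$ neighbours outside $A_j$,\\
(b) each cut that splits $A_j$ has size at least $j$,\\
(c) $A_j\cap Q=\emptyset$ if $j>q$.
\end{lemma}

\begin{proof}
Take an MA ordering that begins with $Q$. Let $a_j$ be the last vertex with $d^-(a_j)<j$; it exists because the first vertex has no left neighbour. Let $A_j$ consist of $a_j$ and all later vertices. These sets are nested, and (a) follows from \eqref{eq:MA} with $u=a_j$. The vertex in position $q+1$ has at most $q$ left neighbours, which gives (c).

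To prove (b), let $(L,S,R)$ be a cut that splits $A_j$. Working from left to right, divide the ordering into intervals $I_1,\dots,I_p$, each as long as possible subject to not being split. Let $w_h$ be the first vertex of $I_h$. Since $A_j$ is split and $I_p$ is not, $w_p$ comes after $a_j$, and so $d^-(w_p)\ge j$. By \eqref{eq:MA} we have $d^-(w_{h+1})\le d^-(w_h)+d(w_{h+1},I_h)$ for $h<p$. As $d^-(w_1)=0$, it follows that
\begin{equation}\label{eq:sum}
j\le d^-(w_p)\le\sum_{h=1}^{p-1}d(w_{h+1},I_h).
\end{equation}
The cut splits $I_h\cup\{w_{h+1}\}$ but not $I_h$, so $w_{h+1}$ lies on a side that $I_h$ misses. Thus each neighbour of $w_{h+1}$ in $I_h$ belongs to $S$ or is joined to $w_{h+1}$ by a crossing edge. The intervals are disjoint, so no vertex of $S$ and no crossing edge is counted twice in \eqref{eq:sum}. Hence the cut has size at least $j$.
\end{proof}

\section{Removable trees}\label{sec:trees}

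For Theorem \ref{thm:tree} alone, read the following proof with $X=Q=\emptyset$ and $H=G$.

\begin{proof}[Proof of Theorem \ref{thm:avoid}]
Let $H=G-(X-Q)$. Then $V(H)-Q=V-X\ne\emptyset$, and every vertex of $V-X$ has degree at least $k+m-1$ in $H$. Apply Lemma \ref{lem:chain} to $H$ and $Q$. For $1\le i\le m$ we have $A_{k+i}\subseteq V-X$ by (c), and hence, by (a),
\begin{equation}\label{eq:deg}
\text{each vertex of } A_{k+i} \text{ has at least } m-i \text{ neighbours in } A_{k+i}.
\end{equation}

By deleting leaves one at a time, label the vertices of $T$ as $t_1,\dots,t_m$ so that each $t_i$ with $i<m$ has exactly one neighbour of larger index, its {\it parent}. We embed $t_m,t_{m-1},\dots,t_1$ in this order, placing $t_i$ in $A_{k+i}$. Place $t_m$ anywhere in $A_{k+m}$. When we reach $t_i$, the $m-i$ vertices used so far all lie in $A_{k+i}$, and one of them is the image $u$ of the parent of $t_i$. At most $m-i-1$ neighbours of $u$ have been used, so by \eqref{eq:deg} it has an unused neighbour in $A_{k+i}$. Place $t_i$ there, and let $e_i$ be the edge joining this neighbour to $u$.

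We obtain a copy $T'$ of $T$ in $G-X$ with edges $e_1,\dots,e_{m-1}$, where both ends of $e_i$ lie in $A_{k+i}$. Let $G'=G-E(T')$.

\begin{claim}\label{claim}
A cut crossed by an edge of $T'$ has size at least $k$ in $G'$.
\end{claim}

Indeed, let $i$ be the largest index for which $e_i$ crosses the cut. The restriction of the cut to $H$ splits $A_{k+i}$, so by (b) the cut has size at least $k+i$ in $G$. Deleting $E(T')$ removes at most $i$ crossing edges. This proves the claim.

If $G'$ is not $k$-connected (resp.\ not $k$-edge-connected), then it has a cut $(L,S,R)$ of size less than $k$ with no crossing edges (resp.\ with $S=\emptyset$). By Claim \ref{claim} no edge of $T'$ crosses this cut. It is therefore a cut of the same kind and size in $G$, a contradiction.
\end{proof}

The connectivity of $G$ was used only in the last paragraph, so we also recover the local form of the theorem given in \cite[Section 3]{CJ}. For distinct vertices $u,v$, write $\kappa_G(u,v)$ and $\lambda_G(u,v)$ for the largest number of internally disjoint and of edge-disjoint $u$-$v$ paths in $G$, respectively.

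\begin{theorem}\label{thm:local}
Let $G$ be any graph with $\delta(G)\ge k+m-1$. Every tree on $m$ vertices has a copy $T'$ in $G$ such that $G'=G-E(T')$ satisfies
$$\kappa_{G'}(u,v)\ge\min\{k,\kappa_G(u,v)\}\quad\text{and}\quad\lambda_{G'}(u,v)\ge\min\{k,\lambda_G(u,v)\}$$
for all distinct vertices $u,v$.
\end{theorem}

\begin{proof}
Construct $T'$ as above, with $X=Q=\emptyset$. By Claim \ref{claim}, every cut either keeps its size or has size at least $k$ in $G'$. By Menger's theorem, in any graph $\kappa(u,v)$ is the least size of a cut with $u\in L$ and $v\in R$, and $\lambda(u,v)$ is the least size of such a cut with $S=\emptyset$. Both inequalities follow.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

The proof finds the tree of Theorem \ref{thm:tree} in $O(|V|+|E|)$ time. An MA ordering can be computed within this bound \cite{NI}, and the vertices $a_j$ are read off in one pass. Each of the $m-1$ greedy steps succeeds after inspecting at most $k+m-1$ neighbours of $u$, and $(m-1)(k+m-1)\le 2|E|$.

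We have not reproved the results of \cite{CJ,LN} on forests and matchings. Our embedding uses one new vertex for each new edge, whereas the first edge of a further component needs two. It would be interesting to know whether Lemma \ref{lem:chain} also leads to a proof of the forest theorem of \cite{LN} that avoids the Erd\H{o}s--S\'os theorem.

\end{document}
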